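\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\,{\rm d}}
\begin{document}
\noindent{\Large\bf Soliton resolution for stimulated Raman scattering with dephasing on the half line}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the long-distance behaviour of the sharp-line equations of stimulated Raman scattering for an arbitrary dephasing rate $\Gamma>0$ and for complex inputs of arbitrary size which become constant after a finite time, with a non-zero Stokes seed. In a frame delayed by $(\ln x)/4\Gamma$ the pump resolves into spikes. Outside an exceptional set of distances of finite logarithmic measure, all spikes have the full height, the $\sech^2$ shape and the same width, proportional to $x^{-1/2}$. For an amplifier started from a steady state the number of spikes is finite, and for real inputs it is odd exactly when the sign of the seed has been reversed. This proves the stabilization of the Raman spike by dephasing without any perturbation expansion.
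\end{abstract}

\section{Introduction}

Stimulated Raman scattering (SRS) is one of the basic models of coherent interaction between light and matter. When the relaxation of the medium is neglected, its equations have a Lax pair and solitons~\cite{CS}, and the initial-boundary value problem reduces to a Riemann-Hilbert (RH) problem~\cite{FM,LM}. The long-distance behaviour is then well understood: for pulses of finite energy the solitons are transient and a self-similar solution takes over~\cite{Me,FM}. Rigorous asymptotic results are also available for the related Maxwell-Bloch~\cite{LiM} and sine-Gordon~\cite{CLL} equations.

These results rest on integrability, which is lost once the medium has a finite dephasing time. Yet it was in the strongly dephased regime that Dr\"uhl, Wenzel and Carlsten~\cite{DWC} observed a spike of pump radiation in the depletion zone. They traced it to a phase flip of the Stokes seed and found numerically that it narrows as it propagates. The effect of dephasing was then studied by soliton perturbation theory~\cite{KDA}, by inserting the damping factor of the linear limit into the integrable solution~\cite{CL}, and by expansion in the dephasing time~\cite{CM}. Doktorov and Shchesnovich~\cite{DS} derived the perturbed evolution of the RH data on the half line. They showed that dephasing contributes $-\Gamma\beta+{\cal O}(\beta^3)$ to the evolution of the reflection coefficient $\beta$, and concluded that it stabilizes the spike. This formula controls the solution only while $\beta$ is small, whereas depletion of the pump requires large $\beta$. We know of no rigorous description of the spike at long distances in the presence of dephasing.

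Here we give such a description for the sharp-line model, in which the spectral width of the pulses kept in~\cite{LM,DS} is set to zero. With $J$ the final input intensity and $g$ the coupling constant, we prove that as $x\to\infty$ the pump intensity takes the form
\begin{equation}
|a_1|^2=J\sum_j\sech^2\left[2\sqrt{gJ\Gamma x}\,(t-t_j(x))\right]+o(1),\qquad
\Gamma t_j(x)=\frac14\ln\frac{gJx}{\Gamma}+y_j+o(1).
\label{main}\end{equation}
The precise sense is given in Theorems 1 and 2. Only the number of the spikes and the constants $y_j$ depend on the history of the input. For a single soliton, the width and the delay in (\ref{main}) can be obtained formally by adiabatic calculations of the kind made in~\cite{KDA}. What is new is the proof that they hold for data of any size, that nothing else survives, and that a phase flip in a steady amplifier always leaves a spike.

We replace the spectral data by weighted energies. The general scheme, finite dissipation followed by compactness, is familiar from damped Klein-Gordon equations~\cite{KG}. In our problem, however, the damping seen by a spike tends to zero and has no definite sign, so the main task is to find quantities that decrease.

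Section 2 sets up the initial-boundary value problem. Sections 3 and 4 supply the two tools, a family of balance laws and a lower bound for the averaged pressure. The main results are derived in section 5.

\section{Stimulated Raman scattering with dephasing}

The envelopes $a_1$ and $a_2$ of the pump and Stokes waves and the excitation $u$ of the medium obey
\begin{equation}
u_t+\Gamma u=-ga_1\bar a_2,\qquad a_{1x}=ua_2,\qquad a_{2x}=-\bar ua_1,\qquad \Gamma,g>0,
\label{srs}\end{equation}
in the quadrant $x,t\ge0$, with
\[
u(x,0)=u_0(x),\qquad a_1(0,t)=I_1(t),\qquad a_2(0,t)=I_2(t).
\]
The total intensity $J(t)=|a_1|^2+|a_2|^2$ does not depend on $x$. Throughout the paper we assume:

\medskip\noindent
(A) The data are smooth, $u_0\in L^2(0,\infty)$, the inputs $I_1,I_2$ are constant for $t\ge T$ with some $T>0$, and $I_2(T)\ne0$.
\medskip

\noindent
Equations (\ref{srs}) are equivalent to Volterra equations with the a priori bounds $|a_j|^2\le J$ and $|u|\le|u_0|+g\max J/\Gamma$. Picard iteration therefore gives a unique global smooth solution. We measure $t$ in units of $1/\Gamma$, $x$ and $1/u$ in units of $\Gamma/(gJ(T))$, and intensities in units of $J(T)$. Thus, without loss of generality, $\Gamma=g=1$, and $J=1$ for $t\ge T$.

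Where $J>0$, introduce the unit vector $S=(\rho,n)\in\mathbb C\times\mathbb R=\mathbb R^3$ and the field $w$ by
\[
\rho=2a_1\bar a_2/J,\qquad n=(|a_2|^2-|a_1|^2)/J,\qquad w=2u.
\]
Then
\begin{equation}
S_x=B(w)S,\qquad w_t+w=-J\rho,\qquad B(w)(\rho,n)\equiv(nw,-\Re\bar w\rho).
\label{bloch}\end{equation}
The matrix $B(w)$ is antisymmetric and has norm $|w|$. The state with fully depleted pump is $e_3=(0,1)$.

A constant input generates a stationary solution, with $u=-a_1\bar a_2$. For this solution $n_x=J(1-n^2)$ and $a_{2x}=|a_1|^2a_2$. Hence, if the Stokes input is non-zero, $S-e_3$ and $w$ are ${\cal O}(e^{-Jx})$ and $a_2$ keeps its phase. In subsection 5.3 only, we add the assumption:

\medskip\noindent
(B) $J(t)>0$ for all $t$, $I_2(0)\ne0$, and $u_0$ is the stationary profile generated by the input $I_1(0),I_2(0)$.
\medskip

\noindent
This describes a steady amplifier whose input is disturbed during a finite time. When $I_1(0)=0$ it is the usual problem with $u_0=0$, the seed being present before the pump arrives.

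\section{Balance laws}

We shall use the densities
\[
V=1-n=\frac{2|a_1|^2}{J},\qquad F=\frac{|w|^2}2,\qquad G=\frac{|S_t|^2}2,\qquad \ell=S_x\cdot S_t.
\]
They satisfy $|\ell|\le2\sqrt{FG}$ and $2V=|S-e_3|^2=|\rho|^2+V^2$. Since $B(\rho)S=nS-e_3$, for any derivative $\partial$ we have $\partial V=\partial S\cdot B(\rho)S$, so that $|\partial V|\le\sqrt{2V}\,|\partial S|$. From $V_x=\Re\bar w\rho$ and $G_x=S_t\cdot B(w_t)S$ we get
\begin{equation}
JV_x+F_t=-2F,\qquad G_x+JV_t=-\ell.
\label{laws}\end{equation}
With $JV$ read as $2|a_1|^2$, the first law holds also where $J=0$. Integrating it over $0\le t\le T$ and over $x$, we find
\begin{equation}
\int_0^\infty F(x,T)\dd x<\infty.
\label{FT}\end{equation}

Now let $t\ge T$ and pass to the moving frame by setting
\[
A=2\sqrt x,\qquad y=t-\tfrac14\ln x,\qquad\text{so that}\quad A_x=2/A,\quad y_x=-1/A^2.
\]
The energy density, the pressure and the dissipation in this frame are
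\[
\mu=\frac G{A^2}+A^2F+2V,\qquad \Pi=\frac G{A^2}+A^2F-2V,\qquad \Delta=\frac G{A^2}+A^2F+\ell.
\]
Because $|S_x|\le|w|$,
\begin{equation}
\Delta\ge\tfrac12\left|A^{-1}S_t+AS_x\right|^2,\qquad A^2F\le2\Delta+2G/A^2.
\label{Delta}\end{equation}
Let the weights $p(y)$ and $q(y)$ be related by $2q-q'=2p+p'$. Multiplying the laws (\ref{laws}) by $qA$ and $p/A$, respectively, and adding, we obtain
\begin{equation}
\partial_x\left(\frac{pG}A+qAV\right)+\partial_t\left(\frac{pV}A+qAF\right)
=-\frac1A\left[p\Delta+(p+p')\Pi\right].
\label{family}\end{equation}
The choice $p=0$, $q=e^{2y}$ gives a conservation law. For $p=e^{-y}$, $q=e^{-y}/3$ the pressure drops out, and we have an exact monotonicity formula.

We also need decay in $t$. Let $S^\infty(x)$, $w^\infty(x)$ be the stationary solution generated by the final input, and put $\sigma=S-S^\infty$, $v=w-w^\infty$. For $t\ge T$ we have $\sigma(0,t)=0$ and
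\[
\sigma_x=B(w)\sigma+B(v)e_3+B(v)(S^\infty-e_3),\qquad v_t+v=-(\rho-\rho^\infty).
\]
As $B(v)e_3=(v,0)$, it follows that
\[
\tfrac12(|\sigma|^2)_x+\tfrac12(|v|^2)_t+|v|^2\le Ce^{-x}|\sigma||v|.
\]
Fix $\delta=1/100$ and $\gamma=1-2\delta$, and let $\|\cdot\|$ be the norm of $L^2((T,\infty),e^{2\gamma t}{\rm d}t)$. We multiply by $e^{2\gamma t}$, integrate in $t$ (over finite intervals first) and use Young's inequality:
\[
\frac{\rm d}{{\rm d}x}\|\sigma\|^2+(1-\gamma)\|v\|^2\le C|v(x,T)|^2+Ce^{-2x}\|\sigma\|^2.
\]
By (\ref{FT}) and Gronwall's lemma, $\|\sigma\|\le C$ and $\int_0^\infty\|v\|^2\dd x<\infty$. Moreover, $|S_t|\le\int_0^x|w_t|\dd x'$ and $|w_t|\le|v|+|\sigma|$. Therefore
\begin{equation}
\|\sigma\|\le C,\qquad\|S_t\|\le C(1+x),\qquad|\sigma|^2\le C(1+x)e^{-2\gamma t},
\label{sigma}\end{equation}
where the last bound follows from the first two. Since $V\le|\sigma|^2+Ce^{-2x}$, for large $x$ and any $Y\ge T-\frac14\ln x$ we get
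\begin{equation}
A\int_{y\ge Y,\ t\le x+1}V\dd t\le Cx^\delta e^{-2\gamma Y}+Ce^{-x},
\label{crude}\end{equation}
\begin{equation}
\sup_{t\ge x/2}V+\int_{x/2}^\infty G\dd t\le Ce^{-x/2}.
\label{far}\end{equation}

\section{The averaged pressure}

The only term of indefinite sign on the right of (\ref{family}) is the pressure. We show here that its average over a large region is almost non-negative.

Fix a point $(x_0,t_0)$, freeze $A$ at the value $A_0=2\sqrt{x_0}=1/\varepsilon$, and put
\[
\xi=(x-x_0)/A_0,\qquad\eta=A_0(t-t_0),\qquad W=A_0w.
\]
In this section $F=|W|^2/2$, $G=|S_\eta|^2/2$, $\mu=G+F+2V$, $\Pi=G+F-2V$, and all constants are absolute. The equations of the previous sections become
\[
V_\xi+F_\eta=-2\varepsilon F,\quad G_\xi+V_\eta=-\varepsilon\ell,\quad
V_\xi=\Re\bar W\rho,\quad W_\eta=-\varepsilon W-\rho.
\]
The last two give $V_{\xi\eta}=\Re\bar W\rho_\eta-\varepsilon V_\xi-|\rho|^2$. Since $G+F\ge\Re\bar W\rho_\eta$, we find
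\begin{equation}
\Pi\ge V_{\xi\eta}+\varepsilon V_\xi-V^2.
\label{virial}\end{equation}
In the variables $s=(\eta+\xi)/2$, $z=(\eta-\xi)/2$, and with $P=G-F$, the first two read
\begin{equation}
\mu_s=P_z+h_1,\qquad P_s=\Pi_z+h_2,\qquad |h_1|,|h_2|\le6\varepsilon\mu,\qquad|P|,|\Pi|\le\mu.
\label{stress}\end{equation}

Let $1\le L\le1/\varepsilon$ and $Q_m=\{|s|,|z|\le mL\}$, and suppose that $Q_4$ lies in the region $x>0$, $t>T$. Let $\chi\ge0$ be a smooth function supported in $Q_1$ whose derivatives of order $k=0,1,2$ are bounded by $L^{-k}$. We claim that
\begin{equation}
\iint\chi\Pi\ge-C\left({\cal M}^{5/4}L^{-1/2}+\varepsilon L{\cal M}\right),\qquad{\cal M}=1+\iint_{Q_4}\mu.
\label{pressure}\end{equation}
Inequality (\ref{virial}) is useful only where $V$ is small. We shall write $\Pi$ as the second derivative of a potential and apply the sup-convolution of Lasry and Lions~\cite{LL}, which samples the potential only at points of low energy density.

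Put $M={\cal M}/L$ and $r=(L/M)^{1/4}$, so that $r^2\le L$ and ${\cal M}^{5/4}L^{-1/2}={\cal M}/r$. We may assume that $r$ exceeds a large absolute constant, for otherwise (\ref{pressure}) follows from $|\Pi|\le\mu$. Integrating the first equation in (\ref{stress}) over a trapezoid in $Q_4$ and using $\varepsilon L\le1$, we have
\begin{equation}
\int_{z_1}^{z_2}\mu(s,z)\dd z\le C\int_{z_1-|s-s'|}^{z_2+|s-s'|}\mu(s',z)\dd z.
\label{cone}\end{equation}
Averaging over $|s'-s|\le L$ gives $\int_{-3L}^{3L}\mu\dd z\le CM$ for $|s|\le3L$.

We remove the sources from (\ref{stress}) by defining on $Q_3$
\[
\tilde\mu=\mu+\int_{-3L}^{3L}|h_1|\dd s'-\int_0^sh_1\dd s',\qquad\tilde\Pi=\Pi+\int_0^zh_2\dd z'.
\]
Then $\tilde\mu\ge\mu$, $\int\tilde\mu\dd z\le CM$ and $|\tilde\Pi-\Pi|\le C\varepsilon M$. Also $\tilde\mu_s=P_z$ and $P_s=\tilde\Pi_z$, so there is a potential $\Psi$ with
\[
\Psi_{zz}=\tilde\mu,\qquad\Psi_{sz}=P,\qquad\Psi_{ss}=\tilde\Pi.
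\]
The function $\Psi_z$ differs from its mean over $z$ by at most $CM$, and the $s$-derivative of this mean is ${\cal O}(M/L)$. After subtracting a multiple of $z$ from $\Psi$ we thus have $|\Psi_z|\le CM$.

Let the subscript $r$ denote convolution with a standard non-negative mollifier supported in $|s|,|z|\le r$. On $Q_1$ set
\[
\Phi(s,z)=\max_{|z'|\le2L}\left[\Psi_r(s,z')-\frac{(z-z')^2}{2r^3}\right].
\]
The bound on $\Psi_z$ implies
\begin{equation}
0\le\Phi-\Psi_r\le Cr^3M^2=C{\cal M}/r.
\label{close}\end{equation}
It also shows that a maximizer $z'$ satisfies $|z'-z|\le Cr^3M=CL/r$. The points $z'\pm8r$ are therefore admissible in the maximum, and comparison with them yields
\[
4r\int_{-4r}^{4r}\mu_r(s,z'+h)\dd h\le\Psi_r(s,z'+8r)+\Psi_r(s,z'-8r)-2\Psi_r(s,z')\le\frac{64}r.
\]
Hence $\int_{-3r}^{3r}\mu(s',z'+h)\dd h\le16r^{-2}$ for some $s'$ with $|s'-s|\le r$. By (\ref{cone}),
\[
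\int_{-r}^r\mu(s'',z'+h)\dd h\le Cr^{-2}\qquad\text{whenever }|s''-s|\le r.
\]
On the square of half-side $r$ centred at $(s,z')$, the mean of $V$ is thus at most $Cr^{-3}$. As $|V_z|\le C\mu$, the maximum of $V$ there is at most $Cr^{-2}$. We now mollify (\ref{virial}), move the derivatives onto the mollifier and use $\varepsilon\le1/r$. This gives $\Pi_r(s,z')\ge-Cr^{-5}$, and so
\[
\partial_s^2\Psi_r(s,z')\ge-\kappa,\qquad\kappa=C(r^{-5}+\varepsilon M).
\]

It follows that the continuous function $s\mapsto\Phi(s,z)+\kappa s^2/2$ is touched from below, at every point, by a smooth function whose second derivative at that point is non-negative. Such a function is convex: after adding any linear function and any positive multiple of $s^2$, it has no interior maximum. Consequently $\iint\chi_{ss}\Phi\ge-C\kappa L^2$. By (\ref{close}) and the identity $r^{-5}L^2={\cal M}/r$,
\[
\iint\chi\tilde\Pi_r=\iint\chi_{ss}\Psi_r\ge-C({\cal M}/r+\varepsilon L{\cal M}).
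\]
Replacing $\tilde\Pi_r$ by $\Pi_r$ costs at most $C\varepsilon L{\cal M}$. Replacing $\Pi_r$ by $\Pi$ costs at most $C{\cal M}r/L\le C{\cal M}/r$. This proves (\ref{pressure}).

\section{Dephasing-induced evolution of the pump}

\subsection{Convergence of the energies}

We return to the notation of section 3. Call a smooth weight $p$ admissible if it is non-decreasing, zero near $-\infty$ and constant near $+\infty$. Its partner is the unique bounded solution of $2q-q'=2p+p'$,
\[
q(y)=\int_0^\infty e^{-2h}(2p+p')(y+h)\dd h.
\]
Note that $q\ge p$, and that $q$ is a multiple of $e^{2y}$ to the left of the support of $p$. Let $\zeta=\zeta(t-x)$ be a smooth non-increasing cutoff, equal to 1 for $t\le x$ and to 0 for $t\ge x+1$. Define
\[
{\cal E}_p(x)=\int_T^\infty\zeta\left(\frac{pG}A+qAV\right)\dd t.
\]
We multiply (\ref{family}) by $\zeta$ and integrate. For large $x$ the flux at $t=T$ is $qAF={\rm const}\cdot F(x,T)$. Of the two terms containing $\zeta'$, the one with the flux is non-positive and the other is bounded by (\ref{far}). Hence
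\begin{equation}
\frac{{\rm d}{\cal E}_p}{{\rm d}x}+\int_T^\infty\frac{\zeta p\Delta}A\dd t\le-\int_T^\infty\frac{\zeta(p+p')\Pi}A\dd t+CF(x,T)+Ce^{-x/4}.
\label{Ep}\end{equation}

First use only $\Pi\ge-2V$. By (\ref{crude}) the first term on the right is at most $Cx^{\delta-1}$. Thus ${\cal E}_p(x)$ and the dissipation accumulated up to $x$ are ${\cal O}(x^\delta)$. Together with (\ref{Delta}), this gives for every $R$ and large $X$
\begin{equation}
\int_X^{2X}\dd x\int_{y\ge-R,\ t\le x}\mu\dd t\le C_RX^{1/2+\delta}.
\label{dilute}\end{equation}

Next we improve the estimate by means of (\ref{pressure}). Let $X\le x_1<x_2\le2X$ and $L=X^{5/12}$. Take a partition of unity $\{\psi_i\}$ made of translates of one rescaled bump function, supported in rectangles with centres $(x_i,t_i)$ and with sides $X^{11/12}$ in $x$ and $X^{-1/12}$ in $t$. We discard the rectangles on which $p=0$, and call a remaining one interior if
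\[
x_1+30X^{11/12}\le x_i\le x_2-30X^{11/12},\qquad t_i\le2\ln X.
\]
The other rectangles meet the strip $x_1\le x\le x_2$ either within ${\cal O}(X^{11/12})$ of its edges or in the region $y\ge\ln X$. By $\Pi\ge-2V$ and (\ref{crude}), their total contribution to $\iint\zeta(p+p')\Pi/A$ is at least $-CX^{\delta-1/12}$.

To an interior rectangle we apply section 4 with the base point $(x_i,t_i)$. The rectangle lies in $Q_1$, we have $\varepsilon L\le X^{-1/12}$, and $\zeta=1$ on $Q_4$. For $\chi$ we take a fixed multiple of $\psi_i(p+p')A_0/A$. Freezing $A$ changes $\Pi$ and $\mu$ by ${\cal O}(X^{-1/12}\mu)$. The sets $Q_4$ have bounded overlap and there are ${\cal O}(X^{1/6}\ln X)$ of them, so (\ref{dilute}) gives $\sum{\cal M}_i\le CX^{1/2+\delta}$. Since $\sum{\cal M}_i^{5/4}\le(\sum{\cal M}_i)^{5/4}$, the interior rectangles contribute at least
\[
-CX^{-1/2}\left(X^{\frac54(\frac12+\delta)-\frac5{24}}+X^{\frac12+\delta-\frac1{12}}\right)\ge-CX^{-1/15}.
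\]
Summing over dyadic intervals, we obtain from (\ref{Ep}), for all large $x_1<x_2$,
\begin{equation}
{\cal E}_p(x_2)+\int_{x_1}^{x_2}\dd x\int_T^\infty\frac{\zeta p\Delta}A\dd t\le{\cal E}_p(x_1)+Cx_1^{-1/15}+C\int_{x_1}^\infty F(x,T)\dd x.
\label{mono}\end{equation}
This estimate is uniform over the translates $p(y-Y)$, $Y\ge0$.

We draw three conclusions from (\ref{mono}) and (\ref{FT}). First, ${\cal E}_p(x)$ has a finite limit for every admissible $p$.

Second, the measures
\[
\nu_G=A^{-1}G\dd y,\qquad\nu_V=AV\dd y\qquad(T\le t\le x)
\]
are bounded on every half line $y\ge-R$, uniformly for large $x$. At fixed $x_1$ the energy with the weight $p(y-Y)$ tends to zero as $Y\to\infty$. Choosing first $x_1$ and then $Y$ large, we get
\begin{equation}
\lim_{Y\to\infty}\limsup_{x\to\infty}\,(\nu_G+\nu_V)([Y,\infty))=0.
\label{tight}\end{equation}

Third, the dissipation is finite:
\begin{equation}
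\int^\infty D_R(x)\frac{{\rm d}x}x<\infty,\qquad D_R(x)=A\int_{y\ge-R,\ t\le x}\Delta\dd t.
\label{DR}\end{equation}
Choose $X_m$ with $\int_{X_m}^\infty D_m\dd x/x\le4^{-m}$, and let $Z$ be the union over $m\ge1$ of the sets $\{x\ge X_m:D_m(x)>2^{-m}\}$. Then $\int_Z{\rm d}x/x<\infty$, and every $D_R(x)$ tends to zero as $x\to\infty$ outside $Z$.

\subsection{Resolution into spikes}

At fixed $x$ we use the variables $\eta=At$ and $W=Aw$, in which $\nu_G=\frac12|S_\eta|^2{\rm d}\eta$ and $\nu_V=V{\rm d}\eta$. Since $|V_\eta|\le V+\frac12|S_\eta|^2$, on every interval ${\cal I}$ of $\eta$-length at least one
\begin{equation}
\sup_{\cal I}V\le2(\nu_G+\nu_V)({\cal I}).
\label{sob}\end{equation}

Let $x\to\infty$ along a sequence outside $Z$; we pass to subsequences freely. In the window $y\ge-R-2$, $t\le x$, the functions $S-e_3$ and $W$ are bounded in $H^1({\rm d}\eta)$, by (\ref{Delta}) and the equation $W_\eta=-W/A-\rho$. For the same reasons
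\begin{equation}
S_\eta+B(W)S\to0,\qquad W_\eta+\rho\to0\qquad\text{in }L^2({\rm d}\eta).
\label{PS}\end{equation}
Select a maximal family of sequences of points in $y\ge-R-1$ at which $V\ge1/2$ and whose mutual distances in $\eta$ tend to infinity. We call these points centres. By (\ref{sob}), (\ref{tight}) and (\ref{far}) the family is finite, and we may assume that the $y$-coordinates of the centres converge.

Near each centre $(S,W)$ converges locally uniformly, and by (\ref{PS}) $S_\eta$ converges locally in $L^2$. The limit is a non-trivial solution on the whole line of
\[
\rho_\eta=-nW,\qquad n_\eta=\Re\bar W\rho,\qquad W_\eta=-\rho,
\]
which tends to $(e_3,0)$ at both ends. Here $n+|W|^2/2$ is constant and so equals 1. Thus $W_{\eta\eta}=W-|W|^2W/2$. The first integrals ${\rm Im}\,\bar WW_\eta=0$ and $|W_\eta|^2=|W|^2-|W|^4/4$ give
\begin{equation}
W=2e^{i\vartheta}\sech(\eta-\eta_0),\qquad V=\tfrac12|S_\eta|^2=2\sech^2(\eta-\eta_0),
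\label{profile}\end{equation}
with constants $\vartheta$ and $\eta_0$. Each centre therefore carries the mass 4 in both $\nu_G$ and $\nu_V$.

Let us show that no mass is left between the centres. By maximality, $n>1/2$ outside their neighbourhoods of radius $K$, if $K$ is large. We integrate over the gaps the identity
\[
|\rho|^2+n|W|^2=-(\Re\bar W\rho)_\eta+\Re\bar W(\rho_\eta+nW)-A^{-1}\Re\bar W\rho.
\]
The last two terms tend to zero in $L^1$. By (\ref{profile}), the boundary terms next to the centres are ${\cal O}(e^{-2K})+o(1)$. Since $\bar W\rho$ is bounded in $L^1$, the two outer end points can be chosen so that $\bar W\rho\to0$ there. We take the right one in $x-1\le t\le x$, and the left one in a fixed subinterval of $-R-1<y<-R$ lying away from the limits of the centres. Now $V\le|\rho|^2$ in the gaps, and $S_\eta$ is controlled by $W$ through (\ref{PS}). Hence the mass of $\nu_G+\nu_V$ in the gaps is ${\cal O}(e^{-2K})+o(1)$. By (\ref{sob}) the same is true of $\sup V$.

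Letting $K\to\infty$, we see that $V$ is a sum of the profiles (\ref{profile}) up to an error which vanishes uniformly in $y\ge-R$. A diagonal choice in $R$ gives
\begin{equation}
\nu_G\to4\nu,\qquad\nu_V\to4\nu,\qquad\nu=\sum_j\delta_{y_j},
\label{nu}\end{equation}
on compactly supported test functions. Every half line $y\ge-R$ contains finitely many $y_j$, counted with multiplicity.

The measure $\nu$ does not depend on the sequence. Indeed, for $\varphi\in C_0^\infty$ the weights $p=2\varphi-\varphi'$ and $q=2\varphi+\varphi'$ satisfy $2q-q'=2p+p'$. This $p$ is a difference of two admissible weights, so ${\cal E}_p(x)$ has a limit as $x\to\infty$. By (\ref{nu}) the limit equals $16\int\varphi\dd\nu$, which determines $\nu$. Since every sequence outside $Z$ has a subsequence with the above properties and with the same $\nu$, the decomposition holds as $x\to\infty$ outside $Z$.

Finally, (\ref{nu}) holds without any exceptional set. From (\ref{laws}) and (\ref{Delta}), for $\varphi$ supported in $y\ge-R$,
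\[
\left|\frac{\rm d}{{\rm d}x}\int\varphi\dd\nu_G\right|+\left|\frac{\rm d}{{\rm d}x}\int\varphi\dd\nu_V\right|\le C\,\frac{1+D_R(x)}x.
\]
For every large $x$ there is $x'\notin Z$ with $x'/x\to1$. By (\ref{DR}), the integral of the right-hand side between $x$ and $x'$ tends to zero. Recalling that $|a_1|^2=V/2$, and using (\ref{sob}), (\ref{tight}) and (\ref{far}) away from the points $y_j$, we arrive at the following result.

\medskip\noindent{\bf Theorem 1.} {\it Assume (A). There are numbers $y_1\ge y_2\ge\dots$, either finitely many (possibly none) or tending to $-\infty$, with the following properties.

(i) For every continuous $\varphi$ with compact support,
\[
\lim_{x\to\infty}\sqrt x\int_0^\infty\varphi(t-\tfrac14\ln x)\,|a_1(x,t)|^2\dd t=\sum_j\varphi(y_j).
\]
Moreover, $a_1\to0$ uniformly when $t-\frac14\ln x$ ranges over a closed set which is bounded below and contains no $y_j$.

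(ii) There is a set $Z$ with $\int_Z{\rm d}x/x<\infty$ such that, whenever $-R$ is not one of the $y_j$, one can find functions $t_j(x)$ for which
\begin{equation}
\sup_{t\ge\frac14\ln x-R}\Big||a_1(x,t)|^2-\sum_{y_j>-R}\sech^2\big[2\sqrt x\,(t-t_j(x))\big]\Big|\to0,
\label{res}\end{equation}
$t_j(x)-\frac14\ln x\to y_j$, and $\sqrt x\,|t_i(x)-t_j(x)|\to\infty$ for $i\ne j$, as $x\to\infty$ outside $Z$.}
\medskip

In the original units this is formula (\ref{main}). The set $Z$ leaves room for rare collisions between spikes with equal $y_j$, which we have not excluded.

\subsection{The number of spikes}

Now assume (B) as well. We first treat the interval $0\le t\le T$, where $J$ varies. For $\alpha=(1+x)^{-1/8}e^{-\lambda t}$ the laws (\ref{laws}) give
\begin{multline*}
\partial_x\left[\alpha\big(G+(1+x)JV\big)\right]+\partial_t\left[\alpha\big(JV+(1+x)F\big)\right]\\
=-\alpha\left[\frac G{8(1+x)}+\ell+(2+\lambda)(1+x)F\right]-\alpha\left[\left(\lambda-\tfrac78\right)J-J'\right]V.
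\end{multline*}
Both brackets on the right are non-negative if $\lambda\ge6$ and $\lambda\ge1+\max J'/J$. At $t=0$ the functions $V$ and $F$ decay exponentially in $x$. Integration therefore yields
\begin{equation}
\int_0^T\left(x^{-1/8}G+x^{7/8}V\right)\dd t\le C,\qquad
\int_1^\infty\left(x^{-1/8}V+x^{7/8}F\right)\Big|_{t=T}\dd x<\infty,
\label{early}\end{equation}
the first bound for $x\ge1$. In particular, $\sqrt x\int_0^TV\dd t$ and $\sup_{t\le T}V$ are ${\cal O}(x^{-3/8})$.

For $t\ge T$ we use (\ref{family}) with $p=e^{-y}$, $q=e^{-y}/3$. The flux entering at $t=T$ is at most $C(x^{-1/4}V+x^{3/4}F)$, which is integrable by (\ref{early}). Hence
\begin{equation}
\int e^{-y}\left({\rm d}\nu_G+\tfrac13{\rm d}\nu_V\right)\le C
\label{lyap}\end{equation}
for all large $x$. The mass in $y\le-R$, $t\ge T$ is thus ${\cal O}(e^{-R})$, and by (\ref{sob}) so is $\sup V$ there. It follows that the number $N$ of the $y_j$ is finite, and that the supremum in (\ref{res}), with all $N$ terms kept, may be taken over $t\ge0$.

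Let now the inputs be real. Then so is the solution, and we can write $a_1=\sqrt J\sin(\theta/2)$, $a_2=\sqrt J\cos(\theta/2)$ with a continuous angle $\theta$. On the profile (\ref{profile}) we have $\theta_\eta=-W$, so $\theta$ changes by $\pm2\pi$ and $a_2$ changes sign. In the gaps $a_2$ does not vanish. At $t=0$ the sign of $a_2$ is that of $I_2(0)$. For fixed $x$ and large $t$, the last bound in (\ref{sigma}) shows that $a_2$ has no zero on the segment $[0,x]\times\{t\}$, so its sign is that of $I_2(T)$. Taking a large $x\notin Z$, we conclude that $(-1)^N$ is the sign of $I_2(0)I_2(T)$.

For real inputs and distinct $y_j$ the exceptional set can be removed by Bogomolny's argument~\cite{Bo}. Take a small fixed interval of $y$ around $y_j$. At its ends $V\to0$ as $x\to\infty$ without restriction. So the increment of $\theta$ across it is $2\pi m+o(1)$, where the integer $m$ is eventually constant by continuity. Looking at $x\notin Z$ we find $m=\pm1$. By (\ref{nu}), on this interval
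\[
\frac12\int\left(\theta_\eta-2m\left|\sin\frac\theta2\right|\right)^2\dd\eta
=\int({\rm d}\nu_G+{\rm d}\nu_V)-2m\int\left|\sin\frac\theta2\right|\dd\theta\to8-8=0.
\]
Centre $\eta$ at a point where $\theta$ is an odd multiple of $\pi$. Then $\theta$ converges locally, modulo $2\pi$, to the solution of $\theta_\eta=2m|\sin(\theta/2)|$ through $\pi$, for which $V=2\sech^2\eta$. This limit takes up the whole mass 8, so $V$ is small on the rest of the interval by (\ref{sob}). We have proved the following.

\medskip\noindent{\bf Theorem 2.} {\it Assume (A) and (B). Then the number $N$ of the $y_j$ is finite,
\[
\lim_{x\to\infty}\sqrt x\int_0^x|a_1(x,t)|^2\dd t=N,
\]
and, with $t_j(x)$ as in Theorem 1,
\begin{equation}
\sup_{t\ge0}\Big||a_1(x,t)|^2-\sum_{j=1}^N\sech^2\big[2\sqrt x\,(t-t_j(x))\big]\Big|\to0
\label{global}\end{equation}
as $x\to\infty$ outside $Z$. If the inputs are real, then
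\[
(-1)^N={\rm sign}\,[I_2(0)I_2(T)].
\]
If in addition the $y_j$ are distinct, in particular if $N=1$, then (\ref{global}) holds with no exceptional set.}
\medskip

Thus a reversal of the sign of the seed, however weak the seed and however slow the reversal, leaves at least one permanent spike. In this case $a_2(x,\cdot)$ has a zero for every $x$, and there the pump is completely restored. As $x\to\infty$, all these zeros lie within $o(1)$ of the times $\frac14\ln x+y_j$.

This makes the stabilization quantitative. For $\Gamma=0$ a soliton has arbitrary width and its delay grows linearly in $x$, so it leaves a pulse of duration $T_p$ after a distance proportional to $T_p$. For $\Gamma>0$, suppose that the input of Theorem 2 is switched off at a large time $T_p$. By causality the solution for $t<T_p$ is unchanged. The spike therefore stays inside the pulse up to a distance proportional to $e^{4\Gamma T_p}$.

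We finish by showing that every value of $N$ occurs. Let $J\equiv1$, $u_0=0$ and $I_1(0)=I_1(T)=0$, with $I_1\not\equiv0$, and put
\[
H_1=\int_0^Te^{-t}G(0,t)\dd t,\quad H_2=\int_0^Te^{-t}V(0,t)\dd t,\quad H_3=\int_0^Te^{2t}V(0,t)\dd t.
\]
Identity (\ref{family}) now holds for all $t\ge0$ with no flux at $t=0$. It remains valid when $x$ is replaced by $x+x_0$ in $A$ and $y$, and this shift does not affect (\ref{nu}). The monotonicity formula and the conservation law give, respectively,
\[
\frac{16}3\sum_je^{-y_j}\le\frac12x_0^{-1/4}H_1+\frac23x_0^{3/4}H_2,\qquad2\sum_je^{2y_j}\le H_3.
\]
We take $x_0=H_1/(4H_2)$ and use H\"older's inequality $N^3\le(\sum e^{-y_j})^2\sum e^{2y_j}$. The result is an explicit bound in terms of the input:
\begin{equation}
64N^3\le H_1^{3/2}H_2^{1/2}H_3.
\label{count}\end{equation}
Consider a real input $\theta(0,t)=\Theta(t/T)$, where $\Theta$ rises from 0 to $2\pi m$ on $[0,1]$. Then $\theta(x,0)=0$ and $\theta(x,\infty)=2\pi m$, so $N\ge m$. As $T\to0$, the right-hand side of (\ref{count}) tends to $\left[\int_0^1\frac12\Theta'^2\int_0^1(1-\cos\Theta)\right]^{3/2}$. This is arbitrarily close to $64m^3$ when $\Theta$ is a chain of $m$ equal, well separated and smoothly truncated profiles (\ref{profile}). For such inputs $N=m$, and the constant in (\ref{count}) cannot be improved.

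\section{Conclusion}

We have shown that dephasing selects a single long-distance state of the sharp-line SRS equations. Breathers and solitons of partial height disappear, and the pump energy concentrates in identical spikes which narrow like $x^{-1/2}$ and are delayed only logarithmically. No smallness of $\Gamma$ or of the reflection coefficient is needed.

Some questions remain open. We have proved the finiteness of $N$ and the parity rule only under (B), which excludes a pump striking an unexcited medium with an abrupt front; for that problem we have Theorem 1 alone. We have not determined which complex inputs produce a spike, or whether the set $Z$ is ever necessary. Pulses of non-zero spectral width require a different argument, because the second law in (\ref{laws}) does not carry over to them.

\end{document}
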